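\documentclass{ws-procs9x6}

\newcommand{\refeq}[1]{(\ref{#1})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{\Sigma}}

\begin{document}

\title{ROTATING BLACK HOLES TO ALL ORDERS IN
EINSTEIN-CARTAN GRAVITY WITH A CHERN-SIMONS TERM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study rotating black holes in the Einstein-Cartan formulation of
nondynamical Chern-Simons (CS) gravity, where the slowly rotating Kerr
metric is known to be a solution to first order in the CS coupling $\beta$.
We construct a rotating black hole with torsion that solves the field
equations to all orders in $\beta$. It is a formal power series, regular on
the horizon and asymptotically flat at every order. It is unique within a
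class with the symmetries of Kerr, and its embedding parameter is determined
along with it. At leading order it has the Lense-Thirring tail of Kerr, but
its horizon rotates sixteen times more slowly. We also prove that the Kerr
metric cannot play this role. The known first-order solution has no
continuation for any nonconstant embedding. At finite coupling and any
nonzero spin, Kerr is excluded under symmetry and fall-off assumptions that
cover the canonical and axial embeddings.
\end{abstract}

\bodymatter

\section{Introduction}
\label{sec:intro}
Jackiw and Pi modified General Relativity by coupling a prescribed function
$\vartheta$, the embedding parameter, to the Pontryagin
density.\cite{Jackiw:2003pm,Alexander:2009tp} Their field equations force
this density to vanish, which rules out the Kerr metric. The substitutes
found in Refs.\ \refcite{Konno:2007ze} and \refcite{Grumiller:2007rv} have
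defects such as singular frame dragging on the axis or closed timelike
curves. Regular rotating black holes are known when a kinetic term for
$\vartheta$ is added,\cite{Yunes:2009hc,Cano:2019ore} but that is a
different theory.

In the Einstein-Cartan formulation (CS-EC) the connection is independent and
the CS term generates torsion.\cite{Cantcheff:2008qn,Alexander:2008wi}
Cambiaso and Urrutia\cite{CU1,CU2} expanded the tetrad, the connection and
$\vartheta$ in the coupling $\beta$. They showed that the slowly rotating
Kerr metric, with $a=\beta M$, is an $\mathcal{O}(\beta)$ solution for the
canonical embedding $\vartheta\propto t$ and for the axial one
$\vartheta\propto r\cos\theta$. They left open how far the expansion can be
continued, and whether Kerr itself is a solution. To our knowledge no
rotating black hole of CS-EC has been obtained beyond that order.

Here we address both questions. In Sec.\ \ref{sec:solution} we construct a
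rotating black hole to all orders in $\beta$, and prove it unique in its
class. It differs from Kerr already at first order. In
Secs.\ \ref{sec:consistency} and \ref{sec:finite} we show that this
difference is unavoidable, first perturbatively and then at finite coupling.

We use the action of Refs.\ \refcite{Cantcheff:2008qn} and \refcite{CU1}.
With $\chi\equiv2\beta\vartheta$, and dropping an overall constant, it is
\begin{equation}
S=\frac12\int\left(\epsilon_{abcd}\,\bR^{ab}\wedge\mathbf{e}^c\wedge
\mathbf{e}^d-\chi\,\bR_{ab}\wedge\bR^{ab}\right).
\label{ACTION}
\end{equation}
The signature is $(-+++)$, $\epsilon_{0123}=1$, and
$\mathrm{vol}=\mathbf{e}^0\wedge\mathbf{e}^1\wedge\mathbf{e}^2\wedge
\mathbf{e}^3$ is oriented as $(t,r,\theta,\varphi)$. Only the tetrad and the
connection are varied, giving
\begin{eqnarray}
\epsilon_{abcd}\,\bR^{ab}\wedge\mathbf{e}^c&=&0\,,\label{EINSTEIN}\\
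\epsilon_{abcd}\,\mathbf{e}^c\wedge\mathbf{T}^d+\dd\chi\wedge\bR_{ab}&=&0\,.
\label{TORSION}
\end{eqnarray}

\section{Perturbation scheme with the torsion eliminated}
\label{sec:scheme}
Write $\omega=\bar\omega+\bC$, where $\bar\omega$ is the Levi-Civita
connection and $\bC$ the contorsion. The first term of Eq.\ \refeq{TORSION}
is an invertible linear algebraic function of $\bC$. That equation therefore
has the form
\begin{equation}
\bC=\mathcal{A}\left[\dd\chi\wedge\left(\bar\bR+\bar{\mathcal D}\bC
+\bC\wedge\bC\right)\right],
\label{FIXED}
\end{equation}
with $\mathcal A$ linear and algebraic. We expand $g=g^{(0)}+\beta
g^{(1)}+\dots$ and $\chi=\beta\chi^{(1)}+\dots$, so that
$\chi^{(n+1)}=2\vartheta^{(n)}$. Since $\chi=\mathcal O(\beta)$, iteration of
Eq.\ \refeq{FIXED} gives a unique series $\bC[g,\chi]$, which is local and
covariant at each order.\cite{Cantcheff:2008qn}

Let $\cE_{\mu\nu}$ be the Einstein tensor of $\omega$, and define $\cP$ by
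$\cP\,\mathrm{vol}=\frac14\bR_{ab}\wedge\bR^{ab}$. Once Eq.\ \refeq{TORSION}
holds, local Lorentz invariance makes $\cE_{\mu\nu}$ symmetric, and
\begin{equation}
\delta S=-\int\left(\cE^{\mu\nu}\delta g_{\mu\nu}+2\cP\,\delta\chi\right)
\mathrm{vol}\,.
\label{VAR}
\end{equation}
The remaining field equation is $\cE_{\mu\nu}=0$.

We need the action to second order around a Ricci-flat metric with $\chi=0$.
It is easiest to use self-dual variables.\cite{Plebanski} For antisymmetric
$X^{ab}$ put $X^i=iX^{0i}-\frac12\epsilon^{ijk}X^{jk}$, and let $\bS^i$
correspond to $\mathbf{e}^a\wedge\mathbf{e}^b$. The Lagrangian is then
\begin{equation}
-2\,\mathrm{Im}\left(\bS^i\wedge\bR^i+\tfrac i2\chi\,\bR^i\wedge\bR^i\right),
\label{SD}
\end{equation}
with $\bR^i=\bar\bR^i+\bar{\mathcal D}\bC^i+\frac12\epsilon^{ijk}\bC^j\wedge
\bC^k$. On the background $\bar\bR^i=\Psi^{ij}\bS^j$, where $\Psi$ is
symmetric and traceless. The operators
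$(J^i\alpha)_\mu=\Sigma^i{}_\mu{}^\nu\alpha_\nu$ on one-forms obey
\begin{equation}
J^iJ^j=-\delta^{ij}+\epsilon^{ijk}J^k,\qquad
\alpha\wedge\gamma\wedge\bS^i=-i\,(\alpha\cdot J^i\gamma)\,\mathrm{vol}\,.
\label{QUAT}
\end{equation}
To second order, and up to exact forms, $\bC$ enters the bracket in
Eq.\ \refeq{SD} through
\[
\tfrac12\epsilon^{ijk}\bS^i\wedge\bC^j\wedge\bC^k
-i\,\dd\chi\wedge\bC^i\wedge\bar\bR^i .
\]
This is stationary when $\epsilon^{ijk}J^k\bC^j=-i\Psi^{ij}J^j\dd\chi$. By
Eq.\ \refeq{QUAT} the solution is
\begin{equation}
\bC^i=-i\,\Psi^{ij}J^j\dd\chi\,,
\label{C1}
\end{equation}
and the stationary value is
$-\frac i2\,\mathrm{tr}\Psi^2\,(\nabla\chi)^2\,\mathrm{vol}$. Hence, to
second order,
\begin{equation}
S=\int\left[\bar R-2\chi\bar\cP
+\mathrm{Re}(\mathrm{tr}\Psi^2)\,(\nabla\chi)^2\right]\mathrm{vol}\,.
\label{S2}
\end{equation}
Here $\bar\cP$ is the torsionless value of $\cP$, and $\nabla$ is always the
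Levi-Civita derivative. One has $\bar\cP=\mathrm{Im}\,\mathrm{tr}\Psi^2$, up
to terms quadratic in the Ricci tensor. Thus torsion generates a kinetic term
for $\chi$. This effect was noticed by Boudet {\it et al.}\cite{Boudet} in
their study of quasinormal modes in metric-affine CS gravity.

\section{Consistency conditions beyond first order}
\label{sec:consistency}
Applying Eq.\ \refeq{VAR} to an infinitesimal diffeomorphism gives
\begin{equation}
\nabla^\mu\cE_{\mu\nu}=\cP\,\nabla_\nu\chi\,.
\label{NOETHER}
\end{equation}
Every solution thus obeys the Pontryagin constraint $\cP\,\dd\chi=0$, now for
the torsionful curvature.\cite{Cantcheff:2008qn} Around Schwarzschild both
factors are $\mathcal O(\beta)$. The constraint therefore restricts the
first-order fields, although it appears only at $\mathcal O(\beta^2)$, one
order beyond the checks of Refs.\ \refcite{CU1} and \refcite{CU2}.

For Schwarzschild, with $f=1-2M/r$ and $M>0$, we have
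$\Psi=(M/r^3)\,\mathrm{diag}(2,-1,-1)$. For a metric perturbation $h$,
Eq.\ \refeq{S2} gives the linearized quantities
\begin{eqnarray}
\cE^{\rm lin}_{\mu\nu}&=&\delta G_{\mu\nu}[h]
+c\,{}^*W_{(\mu}{}^{\alpha}{}_{\nu)}{}^{\gamma}\nabla_\alpha\nabla_\gamma\chi
\,,\label{ELIN}\\
\cP^{\rm lin}&=&\delta\bar\cP[h]+6M^2\nabla^\mu(r^{-6}\nabla_\mu\chi)\,.
\label{PLIN}
\end{eqnarray}
Here $W$ is the Weyl tensor, and $c$ is a nonzero number whose value is not
needed. The term containing $c$ is the usual Cotton
term.\cite{Jackiw:2003pm,CU1} Its nonzero orthonormal components are nonzero
multiples of $M/r^3$ times those of
$\nabla_A\nabla_I\chi=r\,\partial_A\partial_I(\chi/r)$, where $A=t,r$ and
$I=\theta,\varphi$. The $t\varphi$ component carries
$\nabla_r\nabla_\theta\chi$. This term vanishes precisely when,
locally,\cite{Grumiller:2007rv}
\begin{equation}
\chi=F(t,r)+r\,Y(\theta,\varphi)\,.
\label{FY}
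\end{equation}

Now introduce frame dragging through
$\mathbf{e}^3=r\sin\theta\,(d\varphi-\Omega\,dt)$, with
$\Omega=\Omega(r,\theta)$. To first order $\bar\omega^{01}$ acquires the term
$\frac12r\sin\theta\,\partial_r\Omega\,\mathbf{e}^3$, and
\[
\bar R^{01}{}_{23}=\frac{\partial_\theta(\sin^2\theta\,\partial_r\Omega)}
{2\sin\theta}\,,\qquad \delta\Psi^{11}=-i\bar R^{01}{}_{23}\,.
\]
Since $\delta\Psi$ is traceless,
$\delta\,\mathrm{tr}\Psi^2=6(M/r^3)\,\delta\Psi^{11}$, so that
\begin{equation}
\delta\bar\cP=-\frac{3M}{r^3\sin\theta}\,
\partial_\theta(\sin^2\theta\,\partial_r\Omega)\,.
\label{DP}
\end{equation}
The slowly rotating Kerr metric has $\Omega=2Ma/r^3$, $\delta G_{\mu\nu}=0$
and $\delta\bar\cP=36M^2a\cos\theta/r^7$. For this metric and $\chi$ of the
form \refeq{FY} we find
\begin{eqnarray}
\cP^{\rm lin}&=&\frac{6M^2}{r^8}
\left[r\,(D^2Y-4Y+6a\cos\theta)+10M\,Y\right]\nonumber\\
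&&+\,6M^2\nabla^\mu(r^{-6}\nabla_\mu F)\,,
\label{PKERR}
\end{eqnarray}
where $D$ is the derivative on the unit sphere.

Consider any series solution with smooth coefficients in which $\vartheta$ is
not constant. Let $\chi^{(n)}$ be the first coefficient with nonzero
gradient, and choose a small coordinate box on which $\dd\chi^{(n)}\ne0$.
There the constraint forces $\cP=0$ at every order. The zeroth-order metric
then cannot be Kerr with $Ma\neq0$, because
$\bar\cP=6M^2\,\mathrm{Im}(r-ia\cos\theta)^{-6}$ vanishes on no open set.

Suppose instead that the metric is slowly rotating Kerr to first order, with
$a$ proportional to $\beta$. Equation \refeq{ELIN} puts $\chi^{(1)}$ in the
form \refeq{FY}, and Eq.\ \refeq{PKERR} must vanish. Its angular gradient
gives
\[
r\,D(D^2Y-4Y+6a\cos\theta)+10M\,DY=0
\]
on an interval of $r$. Hence $DY=0$, and then $a=0$. We conclude that
{\it no series solution with nonconstant $\vartheta$ agrees to first order
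with the slowly rotating Kerr metric, $a\neq0$.} No symmetry or boundary
condition on $\vartheta$ was used. For the canonical and axial embeddings the
obstruction arises at $\mathcal O(\beta^2)$.

\section{Slowly rotating black hole to all orders}
\label{sec:solution}
We say that a time-independent function is in $\cS_m$ if, for every
$\varepsilon>0$, it is $O(r^{m+\varepsilon})$ at large $r$, together with all
its derivatives along $r\partial_r$ and the rotation generators. For a tensor
this refers to its Cartesian components.

We look for a metric of the form used by Hartle,\cite{Hartle}
\begin{equation}
g=-fe^{2u}dt^2+\frac{e^{2v}}{f}dr^2
+r^2(1+2k)\left[d\theta^2+\sin^2\theta\,(d\varphi-\Omega\,dt)^2\right],
\label{METRIC}
\end{equation}
and call the fields admissible if the following conditions hold at each
order.
\begin{itemize}
\item[(i)] The series for $u,v,k$ contain only $\beta^2,\beta^4,\dots$, and
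those for $\Omega,\chi$ only odd powers of $\beta$. Each coefficient is a
polynomial in $x=\cos\theta$, odd for $\chi$ and even for the others, and is
analytic in $r$ for $r\ge2M$. The spherical mean of $k$ is zero.
\item[(ii)] The functions $u-v$ and $\Omega$ are constant on $r=2M$, with
values $u_H$ and $\Omega_H$.
\item[(iii)] $u,v,k\in\cS_{-1}$, $\Omega\in\cS_{-3}$ and $\chi\in\cS_1$.
\end{itemize}
Condition (i) imposes the symmetries of the Kerr family and regularity on the
axis. As we verify below, (ii) makes $r=2M$ a regular Killing horizon, with
area $16\pi M^2$ and angular velocity $\Omega_H$. Condition (iii) makes the
metric asymptotically flat.

Our main result is the following. {\it For each $M>0$, Eqs.\ \refeq{EINSTEIN}
and \refeq{TORSION} have exactly one admissible series solution with
nonconstant $\vartheta$ and $\Omega_H=\beta/(64M)$.} The value of $\Omega_H$
only normalizes $\beta$.

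The coefficients are analytic, so for nonconstant $\vartheta$ the constraint
$\cP\,\dd\chi=0$ implies $\cP=0$. We must therefore solve $\cE_{\mu\nu}=0$
and $\cP=0$. We do so at first order and then proceed by induction.

\subsection{First order}
Let $\Omega=w(r)\,dP_\ell/dx$ and $\chi=p(r)P_\ell(x)$, where $P_\ell$ is a
Legendre polynomial with $\ell$ odd, and put $L=\ell(\ell+1)$. The quadratic
part of $\bar R$ is the square of the extrinsic curvature of the slices of
constant $t$, namely
$\frac12\sin^2\theta\,[r^2(\partial_r\Omega)^2+(\partial_\theta\Omega)^2/f]$.
We insert this and Eq.\ \refeq{DP} in Eq.\ \refeq{S2} and integrate over the
sphere. The multipoles decouple, each with a radial Lagrangian proportional
to
\begin{equation}
\mathcal L_\ell=\frac L2\left[r^4w'^2+(L-2)\frac{r^2w^2}{f}\right]
+\frac{6LM}{r}w'p+6M^2\left[\frac{fp'^2}{r^4}+\frac{Lp^2}{r^6}\right].
\label{LAG}
\end{equation}
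The resulting equations are
\begin{eqnarray}
(r^4w')'-(L-2)\frac{r^2w}{f}+6M\left(\frac pr\right)'&=&\sigma_1\,,
\label{AX1}\\
\left(\frac{fp'}{r^4}\right)'-\frac{Lp}{r^6}-\frac{Lw'}{2Mr}&=&\sigma_2\,.
\label{AX2}
\end{eqnarray}
Up to constants, the left sides are the multipoles of
$r^4\cE^{{\rm lin}\,t\varphi}$ and $r^2\cP^{\rm lin}$. The sources
$\sigma_{1,2}$ vanish at first order, and are included for later use.

For $\ell=1$, Eq.\ \refeq{AX1} integrates to
\begin{equation}
r^4w'+\frac{6Mp}{r}=-6j+\int_{2M}^r\sigma_1\,dr\,,
\label{FIRSTINT}
\end{equation}
with $j$ a constant. Equation \refeq{AX2} then becomes
\begin{equation}
\left(\frac{fp'}{r^4}\right)'+\frac{4p}{r^6}=-\frac{6j}{Mr^5}+\tau\,,\qquad
\tau=\sigma_2+\frac1{Mr^5}\int_{2M}^r\sigma_1\,dr\,.
\label{DIPOLE}
\end{equation}
Because $(f/r^4)'=-4(r-5M/2)/r^6$, the function $p_0=r-5M/2$ solves the
homogeneous equation. With $j=0$ and $a\equiv\beta M$, this gives
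\begin{eqnarray}
\Omega&=&\frac{2Ma}{r^3}\left(1-\frac{15M}{8r}\right)+\mathcal O(\beta^3)\,,
\label{OMEGA}\\
\vartheta&=&\frac M2\left(r-\frac{5M}2\right)\cos\theta+\mathcal O(\beta^2)\,.
\label{THETA}
\end{eqnarray}
The torsion follows from Eq.\ \refeq{C1}. These fields are admissible, and
$\Omega_H=a/(64M^2)$. Their uniqueness is the source-free case of
Sec.\ \ref{sec:odd}.

\subsection{Sources at higher orders}
Suppose that admissible coefficients of order below $n$ have been found such
that $\cE_{\mu\nu}$ and $\cP$ are $\mathcal O(\beta^n)$. Call their
$\beta^n$ coefficients $-Q_{\mu\nu}$ and $-Q$. The fields of order $n$ must
then solve
\begin{equation}
\cE^{\rm lin}_{\mu\nu}=Q_{\mu\nu}\,,\qquad\cP^{\rm lin}=Q\,.
\label{ORDERN}
\end{equation}
These sources have four properties.

First, $Q_{\mu\nu}$ is conserved on Schwarzschild, because the right side of
Eq.\ \refeq{NOETHER} is $\mathcal O(\beta^{n+1})$.

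Second, they contain finitely many multipoles, since they are built from
finitely many by rotationally covariant operations. Moreover, the action is
preserved by a reversal of orientation combined with $\chi\to-\chi$. Hence
the sources respect the three symmetries of the fields:
$(t,\varphi)\to(-t,-\varphi)$, $(x,\chi)\to(-x,-\chi)$ and
$(t,\beta,\chi)\to(-t,-\beta,-\chi)$. For odd $n$ only $Q_{t\varphi}$ and $Q$
survive, with odd $\ell$. For even $n$ only the diagonal components and
$Q_{r\theta}$ survive, with even $\ell$.

Third, they are regular on the horizon. Put $\tilde t=e^{u_H}t$ and
$\tilde\varphi=\varphi-\Omega_Ht$. By (ii), the metric is a combination of
$-f\,d\tilde t^2+dr^2/f$, $(f\,d\tilde t)^2$, $f\,d\tilde t\,\sin^2\theta\,
d\tilde\varphi$ and the round metric, with analytic coefficients. All of
these are analytic in Kruskal coordinates. So are $\bC$, $\cE_{\mu\nu}$ and
$\cP$, order by order. The change of coordinates is the identity at
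$\beta=0$, so it leaves the leading coefficients $Q_{\mu\nu}$ and $Q$
unchanged. A stationary symmetric tensor that is analytic in Kruskal
coordinates is built from $dr$, $f\,dt$, the metric and tensors on the
sphere, with coefficients analytic in $r$. Consequently
\begin{equation}
Q,\quad Q^{t\varphi},\quad Q^r{}_r,\quad Q_{r\theta},\quad Q_{IJ},\quad
(Q^r{}_r-Q^t{}_t)/f
\label{REG}
\end{equation}
are analytic at $r=2M$.

Fourth, $Q_{\mu\nu}\in\cS_{-4}$ and $Q\in\cS_{-7}$. Indeed, (iii) gives
$\bar\bR\in\cS_{-3}$ and $\dd\chi\in\cS_0$, so $\bC\in\cS_{-3}$ at each order
by Eq.\ \refeq{FIXED}. Torsion therefore contributes $\cS_{-4}$ to
$\cE_{\mu\nu}$ and $\cS_{-7}$ to $\cP$. The torsionless part of $Q_{\mu\nu}$
consists of two derivatives acting on products of at least two factors in
$\cS_{-1}$. Finally, $g$ differs by $\cS_{-2}$ from a static metric, for
which $\bar\cP=0$. This gives $\bar\cP\in\cS_{-7}$.

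We shall use two standard facts about linear differential
systems.\cite{Coddington}
\begin{itemize}
\item[(a)] If the coefficient matrix and the source are analytic except for a
simple pole at $r=2M$, every formal power series solution there converges.
\item[(b)] Consider $rZ'=(B+B_1(r))Z+b(r)$, with $B$ constant,
$B_1\in\cS_{-1}$ and $b\in\cS_m$. If no eigenvalue of $B$ has real part $m$,
the solutions in $\cS_m$ form an affine space. Its dimension is the number of
eigenvalues with real part less than $m$.
\end{itemize}
Fact (b) follows from variation of constants, with $B_1$ treated by
contraction at large $r$.

\subsection{Odd orders}
\label{sec:odd}
For odd $n$, Eq.\ \refeq{ORDERN} reduces to Eqs.\ \refeq{AX1} and
\refeq{AX2}, with analytic sources $\sigma_1\in\cS_{-1}$ and
$\sigma_2\in\cS_{-5}$. We need $w\in\cS_{-3}$ and $p\in\cS_1$. For $\ell\ge3$
we also need $w(2M)=0$.

Take $\ell=1$ first, so that $\tau\in\cS_{-5}$. The indices of
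Eq.\ \refeq{DIPOLE} at the horizon are both zero. For each $j$ it thus has an
analytic solution, unique up to a multiple of $p_0$. This solution satisfies
\begin{equation}
\frac f{r^4}(p_0p'-p)=\int_{2M}^rp_0\left(\tau-\frac{6j}{Mr^5}\right)dr\,.
\label{WRONSK}
\end{equation}
If the integral has a nonzero limit at infinity, $p$ grows like $r^4$. Now
\[
\int_{2M}^\infty\frac{p_0}{r^5}\,dr=\frac1{24M^3}-\frac5{128M^3}
=\frac1{384M^3}\neq0\,,
\]
so exactly one value of $j$ makes the limit vanish. For that value the
integral is in $\cS_{-3}$. Then $(p/p_0)'\in\cS_{-1}$ and $p\in\cS_1$.
Equation \refeq{FIRSTINT}, integrated from infinity, gives $w\in\cS_{-3}$. By
Eq.\ \refeq{OMEGA}, adding a multiple of $p_0$ changes $w(2M)$. The
prescribed $\Omega_H$ therefore fixes this multiple.

Now take $\ell\ge3$, and write $w=\sum_{i\ge1}w_i(r-2M)^i$ and
$p=\sum_{i\ge0}q_i(r-2M)^i$. At order $(r-2M)^i$, Eq.\ \refeq{AX2} determines
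$q_{i+1}$, and then Eq.\ \refeq{AX1} determines $w_{i+2}$. Only $w_1$ and
$q_0$ are free. By (a), the regular solutions form a plane in the
four-dimensional affine space of all solutions.

At infinity, the exponents defined by $p\sim r^s$ and $w\sim r^{s-4}$ satisfy
$(z-L+2)(z-L-4)+3Lz=0$, where $z=(s-1)(s-4)$. The roots are
\[
z=\tfrac12\left[-(L-2)\pm i\sqrt{3(L-2)(L+6)}\right].
\]
Writing $s=\frac52+s_1+is_2$, we have
\[
(4s_1^2-9)\left(s_2^2+\tfrac94\right)=(\mathrm{Im}\,z)^2+9\,\mathrm{Re}\,z
=\tfrac34L(L-2)>0\,.
\]
Thus two exponents have $\mathrm{Re}\,s<1$ and two have $\mathrm{Re}\,s>4$.
We apply (b), with $m=0$, to $r^3w$, $p/r$ and their derivatives along
$r\partial_r$. The solutions with the required fall-off form a second plane.

The two planes meet in exactly one point if the homogeneous problem has no
nonzero solution. Such a solution would have
$\int_{2M}^\infty\mathcal L_\ell\,dr=0$. This follows on multiplying
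Eqs.\ \refeq{AX1} and \refeq{AX2} by $Lw/2$ and $6M^2p$ and integrating by
parts. The boundary terms vanish with $w$ and $f$ at the horizon, and are in
$\cS_{-3}$ at infinity. However, with $\xi=Mp/r$ one has the identity
\begin{eqnarray}
\mathcal L_\ell&=&\frac L2\left(r^2w'+\frac{3\xi}{r^2}\right)^2
+\frac{6f}{r^2}\left(\xi'-\frac{Lr^2w}{4f}\right)^2
+\frac{L(L-8)}8\,\frac{r^2w^2}f\nonumber\\
&&+\left(\frac{3L}2+24-\frac{60M}r\right)\frac{\xi^2}{r^4}
+\left(3Lw\xi+\frac{6f\xi^2}{r^3}\right)'.
\label{SQUARES}
\end{eqnarray}
The last term integrates to zero. Every other coefficient is positive for
$L\ge12$ and $r>2M$. Hence $w=p=0$, and each odd order has exactly one
admissible solution.

\subsection{Even orders}
For even $n$ the scalar equation holds by symmetry. It remains to solve
$\delta G_{\mu\nu}=Q_{\mu\nu}$ for $u,v,k$. Below, these letters and the
components of $Q_{\mu\nu}$ stand for the radial parts of one multipole.

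Put $\Delta=r(r-2M)$. Let $X_{\mu\nu}$ be a conserved static tensor whose
$r\theta$ component and tracefree angular part both vanish. Its conservation
laws are
\begin{equation}
\partial_\theta X^\theta{}_\theta=0\,,\qquad
(r^2X^r{}_r)'+\frac{Mr^2}\Delta(X^r{}_r-X^t{}_t)=2rX^\theta{}_\theta\,.
\label{CONS}
\end{equation}

For $\ell=0$ we have $k=0$. The $tt$ and $rr$ equations are
\[
(rfv)'=-\tfrac12r^2Q^t{}_t\,,\qquad
(u+v)'=\frac r{2f}(Q^r{}_r-Q^t{}_t)\,.
\]
We integrate the first from the horizon and the second from infinity, as
admissibility requires. By Eq.\ \refeq{REG} the result is analytic. It has
$v=\mu/r+\cS_{-2}$ and $u=-\mu/r+\cS_{-2}$, with $\mu$ a constant. The
angular equation follows from Eq.\ \refeq{CONS} applied to $X=\delta G-Q$.

For $\ell\ge2$ we use the static linearized curvature in Regge-Wheeler
gauge,\cite{Hartle,ReggeWheeler}
\begin{eqnarray}
(\delta G_{IJ})^{\rm tf}&=&-(u+v)\,(D_ID_JP_\ell)^{\rm tf}\,,\label{POL1}\\
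\delta G_{r\theta}&=&-\left[(u+k)'+\frac M\Delta(u-v)-\frac{u+v}r\right]
\partial_\theta P_\ell\,,\label{POL2}\\
-r^2\,\delta\bar R^t{}_t&=&\left[(\Delta u')'+M(2k+u-v)'-Lu\right]P_\ell\,,
\label{POL3}
\end{eqnarray}
where tf denotes the tracefree part.

We first take $u=v$. We match Eq.\ \refeq{POL1} to the source algebraically,
and Eq.\ \refeq{POL2} by integrating from infinity. This gives a perturbation
in $\cS_{-2}$ that is regular on the horizon. After subtracting its
contribution, the source is still regular, conserved and in $\cS_{-4}$. It
now has $Q_{IJ}^{\rm tf}=Q_{r\theta}=0$, and Eq.\ \refeq{CONS} then gives
$Q^\theta{}_\theta=0$.

For the rest of the perturbation, Eqs.\ \refeq{POL1} and \refeq{POL2} require
\begin{equation}
u=-v=y\,,\qquad k=-y+\int_r^\infty\frac{2My}\Delta\,dr\,,
\label{UVK}
\end{equation}
and (ii) requires $y(2M)=0$. Equation \refeq{POL3} becomes
\begin{equation}
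(\Delta y')'-\left(L+\frac{4M^2}\Delta\right)y
=\tfrac12r^2(Q^r{}_r-Q^t{}_t)\,.
\label{LEGENDRE}
\end{equation}
The indices at the horizon are $\pm1$. The only obstruction to a power series
with $y(2M)=0$ is the value of the right side at $r=2M$, which vanishes by
Eq.\ \refeq{REG}. So the regular solutions form a line. The exponents at
infinity are $\ell$ and $-\ell-1$, and the right side is in $\cS_{-2}$. By
(b), the solutions in $\cS_{-2}$ form another line, which is also the set of
solutions in $\cS_{-1}$. A homogeneous solution that is both regular and
decaying obeys
\[
\int_{2M}^\infty\left[\Delta y'^2+(L+4M^2/\Delta)\,y^2\right]dr=0\,,
\]
and so vanishes. The two lines therefore meet exactly once.

We must still check the other components of $X=\delta G-Q$. This tensor is
conserved, and $X_{IJ}^{\rm tf}=X_{r\theta}=0$, so $X^\theta{}_\theta=0$.
Equation \refeq{LEGENDRE} then says that $X^t{}_t=X^r{}_r$, and
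Eq.\ \refeq{CONS} gives $(r^2X^r{}_r)'=0$. Since $X\in\cS_{-4}$, we obtain
$X=0$.

This completes the induction, and proves both existence and uniqueness. It
also shows that at every order the metric equals a Schwarzschild metric of
mass $M+\mathcal O(\beta^2)$, up to terms in $\cS_{-2}$.

\section{The Kerr metric at finite coupling}
\label{sec:finite}
The argument of Sec.\ \ref{sec:consistency} leaves open that Kerr might be a
solution not reached by expanding in $\beta$. Suppose then that the Kerr
metric, with $M>0$ and $a\ne0$, solves Eqs.\ \refeq{EINSTEIN} and
\refeq{TORSION} exactly at large Boyer-Lindquist radius $r$. We assume that:
\begin{itemize}
\item $\chi=qt+\hat\chi(r,\theta)$, with $q$ constant and $\hat\chi\in\cS_1$;
\item $\dd\chi\neq0$ on a dense set, as holds for any nonconstant analytic
$\chi$;
\item $\bC$ is stationary and lies in $\cS_{-\delta}$ for some $\delta>0$.
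\end{itemize}
The canonical and axial embeddings meet the first two conditions. The second
condition implies $\cP=0$.

Inserting $\bC\in\cS_{-\delta}$ in Eq.\ \refeq{FIXED} improves $\delta$ to
$\min(3,1+\delta,2\delta)$. After finitely many steps, $\bC\in\cS_{-3}$. Two
further iterations give $\bC=\bC_1+\bC_2+\cS_{-5}$, where
\[
\bC_1=\mathcal A[\dd\chi\wedge\bar\bR]\in\cS_{-3}\,,\qquad
\bC_2=\mathcal A[\dd\chi\wedge\bar{\mathcal D}\bC_1]\in\cS_{-4}\,.
\]
Consequently
\begin{eqnarray}
0=\cE&=&\cE_1[\chi]+\cE_2[\chi,\chi]+\cS_{-6}\,,\nonumber\\
0=\cP&=&\bar\cP+\cP_1[\chi]+\cP_2[\chi,\chi]+\cS_{-9}\,.
\label{ASYMP}
\end{eqnarray}
The linear terms $\cE_1$ and $\cP_1$ lie in $\cS_{-4}$ and $\cS_{-7}$. The
bilinear terms $\cE_2$ and $\cP_2$ lie in $\cS_{-5}$ and $\cS_{-8}$. The Kerr
and Schwarzschild metrics differ by $\cS_{-2}$. We may thus replace $\cE_1$
and $\cP_1$ by the $\chi$ terms of Eqs.\ \refeq{ELIN} and \refeq{PLIN}, with
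errors smaller by one power of $r$.

At leading order, the $t\varphi$ equation gives
$\partial_r\partial_\theta(\hat\chi/r)\in\cS_{-2}$. Hence
$\hat\chi=F(r)+rY(\theta)+\cS_0$, where $Y$ has zero mean. By
Eq.\ \refeq{PKERR}, the nonspherical part of $\cP=0$ requires
$D^2Y-4Y=-6a\cos\theta$, so $Y=a\cos\theta$. The spherical part gives
$(fF'/r^4)'\in\cS_{-6}$. Since $F'\in\cS_0$, this implies $F\in\cS_0$. We
have found that
\[
\chi=\chi_0+\zeta\,,\qquad\chi_0=qt+ar\cos\theta\,,\qquad\zeta\in\cS_0\,.
\]

Next we evaluate the explicit terms of Eq.\ \refeq{ASYMP} on $\chi_0$. They
are series in $1/r$ whose coefficients are polynomials in $M,a,q$, each of
which has the dimension of length. Every factor of curvature carries a factor
$M$. The terms of $\cE_{t\varphi}/(r\sin\theta)$ thus have the form
$M\Pi_i/r^{3+i}$, and those of $\cP$ the form $M^2\Pi_i/r^{6+i}$, where
$\Pi_i$ is homogeneous of degree $i$. The symmetry
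$(\varphi,\chi)\to(-\varphi,-\chi)$ makes both quantities odd under
$(a,q)\to(-a,-q)$.

To the accuracy of Eq.\ \refeq{ASYMP} only $i\le2$ matters, so only the terms
linear in $(a,q)$ remain. These were computed in Sec.\ \ref{sec:consistency}.
They vanish for $\cE_{t\varphi}$, and equal $60M^3a\cos\theta/r^8$ for $\cP$.

To the same accuracy, $\zeta$ enters only through Eqs.\ \refeq{ELIN} and
\refeq{PLIN}. The $t\varphi$ equation now gives
$\partial_r\partial_\theta(\zeta/r)\in\cS_{-3}$. As $\zeta/r\to0$, it follows
that $\partial_\theta\zeta\in\cS_{-1}$. So $\zeta$ is spherically symmetric
up to $\cS_{-1}$, and
\begin{equation}
\cP=\frac{60M^3a\cos\theta}{r^8}+(\mbox{a function of }r)+\cS_{-9}\,.
\end{equation}
This contradicts $\cP=0$. {\it Under the three assumptions above, the Kerr
metric with $M>0$ and $a\neq0$ is not a solution of CS-EC at any value of the
coupling.}

\section{Final comments}
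\label{sec:comments}
Torsion allows nondynamical CS gravity to support a rotating black hole at
every order of perturbation theory. It turns the Pontryagin constraint into a
differential equation for $\vartheta$, which can be solved together with the
equation for the metric. The price is that the embedding cannot be chosen
freely. At leading order Eq.\ \refeq{THETA} is asymptotically of the axial
type proposed in Ref.\ \refcite{CU1}. Its gradient is tied to the spin, with
$\beta\nabla\vartheta\to a/2$ along the rotation axis.

The solution is distinguishable from Kerr at first order. The tail of
Eq.\ \refeq{OMEGA} corresponds to an angular momentum $Ma$. The horizon
angular velocity, however, is $a/(64M^2)$ instead of $a/(4M^2)$.

Our construction has three limitations. It yields a formal series, and we
have not proved that the series converges or is asymptotic to an exact
solution. The fall-off conditions allow logarithmic factors in the leading
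tails of $\Omega$ and $\chi$ from third order on, and we have not determined
whether these occur. Finally, we have not studied stability. This deserves
attention, because on Schwarzschild the kinetic term in Eq.\ \refeq{S2} has
the sign opposite to that of an ordinary scalar field.

\end{document}
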